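\documentclass{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\WP}{\operatorname{WP}}
\newcommand{\DE}{\operatorname{DE}}
\newcommand{\osc}{\operatorname{osc}}
\newcommand{\Sch}{\mathcal S}
\DeclareMathOperator*{\esssup}{ess\,sup}

\title{Integrable Teichm\"uller spaces for all exponents}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Shen proved that a circle homeomorphism $h$ is of Weil--Petersson class exactly when it is absolutely continuous with $\log h'\in H^{1/2}$. The analogue for $p$-integrable Beltrami coefficients and the critical Besov space $B_p$ is known for $p\ge1$. This paper treats every $0<p<\infty$, with norm estimates.

(1) We have $\log h'\in B_p$ if and only if $h$ has a quasiconformal extension whose Beltrami coefficient has $p$-integrable local averages, and if and only if the anti-analytic part of the pull-back operator of $h$ lies in the Schatten class $\Sch_p$.

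(2) The corresponding norms are comparable, with constants depending only on $p$ and a dilatation bound. The dependence on that bound cannot be removed.

(3) The $p$-integrable Teichm\"uller spaces with $0<p\le1$ all coincide. Their elements are precisely those having an extension that is conformal outside a set of finite hyperbolic area.

(4) Jones's Schatten class criterion for the Grunsky operator remains true for $0<p<1$.
\end{abstract}

\maketitle

\section{Introduction and statement of main results}

Throughout, $\Delta$ is the unit disk, $\Delta^*$ its exterior and $S^1$ the unit circle. A sense-preserving homeomorphism $h$ of $S^1$ is written $h(e^{i\theta})=e^{i\phi(\theta)}$, so that $\log h'=\log\phi'+i(\phi-\theta)$. It is \emph{normalized} if it fixes $1,-1,i$. An \emph{extension} of $h$ always means a quasiconformal self-map of $\Delta$ with boundary values $h$. One exists exactly when $h$ is quasisymmetric [BA].

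Put $\rho(z)=1-|z|^2$ and $d\lambda=\rho^{-2}dA$, and write $\|\cdot\|_p$ for the quasi-norms of both $L^p(\lambda)$ and $\ell^p$. For $0<p<\infty$, let $\WP_p$ be the class of those $h$ having an extension with Beltrami coefficient $\mu\in L^p(\lambda)$. Its quotient by the M\"obius group is the $p$-integrable Teichm\"uller space [Gu], and $\WP_2$ is the Weil--Petersson class ([Cu], [TT]).

For $u\in L^1(S^1)$ with Fourier coefficients $a_n$, set $P^+u=\sum_{n\ge0}a_nz^n$ and $P^-u=\sum_{n\ge1}a_{-n}z^n$. With $R=z\,d/dz$ and an integer $m>1/p$, the critical Besov space $B_p=B^{1/p}_{p,p}$ is defined by
\[
\|u\|_{B_p}=\|\rho^mR^mP^+u\|_p+\|\rho^mR^mP^-u\|_p<\infty .
\]
Different choices of $m$ give equivalent quantities, and $B_2=H^{1/2}$.

Answering a question of Takhtajan--Teo, Shen [Sh, Theorem 1.1] proved that $h\in\WP_2$ if and only if $h$ is absolutely continuous and $\log h'\in B_2$. The same description of $\WP_p$ by $B_p$ was obtained by Tang--Shen [TS] for $p\ge2$, by Wei--Matsuzaki [WM] for $p>1$, and by Matsuzaki [Ma] for $p=1$. Martin--Yao [MY] added finite-distortion and derivative-free descriptions for $p>1$. For $0<p\le1$, Alberge--Brakalova [AB] showed that $\WP_p$ consists of $C^1$ diffeomorphisms.

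There is also an operator description. For quasisymmetric $h$ let $P_hu=u\circ h$, and regard $P_h^\pm=P^\pm P_h$ as operators on the analytic Dirichlet space modulo constants. Membership of $P_h^-$, or of the Grunsky operator, in the Schatten class $\Sch_p$ was characterized by Jones [Jo] for $p\ge1$; see also [TT], [HS], [FVW].

We extend Shen's theorem to all exponents. Let $D(z)$ be the hyperbolic disk of radius $1$ about $z$, and put
\[
g^*(z)=\esssup_{D(z)}|g|,\qquad \widetilde g(z)=\frac1{\lambda(D(z))}\int_{D(z)}|g|\,d\lambda .
\]
For $p\ge1$ one has $\|\widetilde g\|_p\le\|g\|_p\le\|g^*\|_p$.

\begin{theorem}
Let $0<p<\infty$. For a sense-preserving homeomorphism $h$ of $S^1$ the following are equivalent.
\begin{enumerate}
\item[(a)] $h$ is absolutely continuous and $\log h'\in B_p$.
\item[(b)] $h$ has an extension with $\mu^*\in L^p(\lambda)$.
\item[(c)] $h$ has an extension with $\widetilde\mu\in L^p(\lambda)$.
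\item[(d)] $h$ is quasisymmetric and $P_h^-\in\Sch_p$.
\item[(e)] $h$ has an extension which is conformal outside a relatively closed set $E\subset\Delta$ with $\widetilde{1_E}\in L^p(\lambda)$.
\end{enumerate}
\end{theorem}

The equivalences hold with linear bounds. Below, the Besov norms are taken to be infinite if $h$ is not absolutely continuous.

\begin{theorem}
For each $K\ge1$ there is $K'$ with the following property. If $0<p<\infty$ and $h$ is normalized and has a $K$-quasiconformal extension, then the quantities
\[
\|\log h'\|_{B_p},\quad \|\log|h'|\|_{B_p},\quad \|P_h^-\|_{\Sch_p},\quad
\inf\|\mu^*\|_p,\quad \inf\|\widetilde\mu\|_p,\quad \inf\|\widetilde{1_E}\|_p
\]
are comparable, with constants depending only on $p$ and $K$. The infima are over all $K'$-quasiconformal extensions of $h$, with $E$ a relatively closed set outside which the extension is conformal. For $p\ge1$ the list also includes $\inf\|\mu\|_p$.
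\end{theorem}

Section 8 shows that the constants must depend on $K$. For the classes $\WP_p$ themselves, the expected description by $B_p$ is false below $p=1$, because the scale stops there.

\begin{theorem}
Let $0<p<\infty$. Then $h\in\WP_p$ if and only if $h$ is absolutely continuous and $\log h'\in B_{\max(p,1)}$. For $p\le1$ this holds if and only if $h$ has an extension which is conformal outside a relatively closed set of finite hyperbolic area. In particular, $\WP_p=\WP_1$ for $0<p\le1$.
\end{theorem}

\begin{theorem}
Let $0<p\le1$, and let $f(z)=z+O(1/z)$ be conformal in $\Delta^*$ and quasiconformally extendable to the plane. The Grunsky operator of $f$ lies in $\Sch_p$ if and only if $\log f'(1/z)\in B_p$.
\end{theorem}

For $p\ge1$, the equivalence of (a), (d) and $h\in\WP_p$ follows from the works cited above, and the case $p=1$ of Theorem 1.4 is due to Jones. The contributions of this paper are the range $p<1$, together with condition (e) and Theorem 1.2 for all $p$. The earlier Besov characterizations are not used in the proofs.

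The main step represents a homeomorphism near the identity by Schiffer variations on a lattice of disks. The Grunsky operator is then a Hankel operator plus a quadratic term, so the linear theorem of Peller and Semmes lets us halve the exponent repeatedly. Schiffer variations were used as coordinates on finite-dimensional Teichm\"uller spaces by Gardiner [Ga], and the sampling argument is that of Coifman--Rochberg [CR]. Measuring boundary smoothness by the $\bar\partial$-derivative of an extension is Dyn'kin's method [Dy].

Section 2 collects known facts, and Section 3 proves three lemmas. Sections 4 and 5 treat the Grunsky operator and Schiffer variations. The theorems are proved in Sections 6 and 7, and Section 8 contains an example and two questions.

\section{Preliminary results}

Implicit constants depend only on the exponents and on bounds for the maps involved. Call a countable measurable cover $\{W_i\}$ of $\Delta$ \emph{admissible} if the $W_i$ have uniformly bounded hyperbolic diameter and each $D(z)$ meets a bounded number of them. Comparison with a cover by disks of radius $1/2$ gives
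\[
\|g^*\|_p\asymp\Big\|\Big(\esssup_{W_i}|g|\Big)_i\Big\|_p,\qquad
\|\widetilde g\|_p\asymp\Big\|\Big(\int_{W_i}|g|\,d\lambda\Big)_i\Big\|_p. \tag{2.1}
\]
Hence $\|g^{**}\|_p\asymp\|g^*\|_p$ and $\|g\|_\infty\lesssim\|g^*\|_p$. Both quantities in (2.1) change by bounded factors under hyperbolically bi-Lipschitz maps. For holomorphic $\varphi$ and $0<p\le\infty$, subharmonicity and Cauchy's estimate give
\[
\|(\rho^{m+j}\varphi^{(j)})^*\|_p\lesssim\|\rho^m\varphi\|_p,\qquad j\ge0. \tag{2.2}
\]

The spaces $B_p$ increase strictly with $p$, lie in $\operatorname{VMO}$, and are invariant under smooth changes of variable (see [Tr]). We also need the following fact.
\begin{quote}
(B) A bounded set of mean-zero functions in $B_p$ is precompact in $L^1(S^1)$, and their exponentials are bounded in $L^2(S^1)$.
\end{quote}
Indeed, let $q=\max(p,2)$. By Bernstein's inequality the Littlewood--Paley pieces satisfy $\|u_j\|_{L^r}\le2^{-j/r}c_j$ for all $r\ge q$, with $(c_j)$ bounded in $\ell^q$. This gives precompactness, and also $\|u\|_{L^r}\lesssim r^{1-1/q}$, which bounds the exponential series.

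Let $A^2$ be the Bergman space, with squared norm $\pi^{-1}\int_\Delta|\psi|^2dA$. We use two trace ideal criteria.

\begin{proposition}[Luecking {[Lu]}]
Let $0<q<\infty$ and let $g$ be bounded. Multiplication by $g$, as an operator $M_g:A^2\to L^2(\Delta,dA)$, satisfies $\|M_g\|_{\Sch_{2q}}^2\lesssim\|\widetilde{|g|^2}\|_q$.
\end{proposition}

\begin{proposition}[Peller, Semmes; see {[Pe, Chapter 6], [Se]}]
Let $0<q<\infty$ and $c(z)=\sum_{n\ge0}c_nz^n$. The matrix $\Gamma=\big(\sqrt{(j+1)(k+1)}\,c_{j+k}\big)_{j,k\ge0}$ lies in $\Sch_q$ if and only if $c\in B^{1+1/q}_{q,q}$, with equivalent quasi-norms. In particular, for $m>1/q$,
\[
\sum_{j=0}^{m+1}\|\rho^mR^jc\|_q\lesssim\|\Gamma\|_{\Sch_q}.
\]
\end{proposition}

Call a quasiconformal self-map $F$ of $\Delta$ \emph{regular} if its coefficient $\mu$ is smooth and $\rho^j|\nabla^j\mu|$ is bounded for each $j$. For such a map put
\[
\omega_F=|\mu|+\rho|\nabla\mu| .
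\]
Move $z$ and $F(z)$ to $0$ by M\"obius maps, and apply normality and the interior Schauder theory of the Beltrami equation [AIM, Chapter 15]. It follows that $F$ is a diffeomorphism with
\[
|F_z|-|F_{\bar z}|\gtrsim\rho(F)/\rho,\qquad |\nabla^jF|\le C_j\,\rho(F)/\rho^j\quad(j\ge1). \tag{2.3}
\]
Conversely, (2.3) implies regularity. Thus regular maps are hyperbolically bi-Lipschitz and are closed under composition, with control of all bounds.

\begin{proposition}[Douady--Earle {[DE]}]
There is a smooth extension $\DE(h)$ which commutes with M\"obius pre- and post-composition and satisfies $\DE(\mathrm{id})=\mathrm{id}$. If $h$ has a $K$-quasiconformal extension, then $\DE(h)$ is $K_0(K)$-quasiconformal. If $h_n\to h$ uniformly, then $\DE(h_n)\to\DE(h)$ locally uniformly with all derivatives.
\end{proposition}

By normality, $\DE(h)$ is therefore regular with bounds depending only on $K$.

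\section{Some lemmas}

For $a,b>0$ put
\[
T_{a,b}\,g(z)=\int_\Delta\frac{\rho(z)^a\rho(w)^b}{|1-zw|^{a+b}}\,|g(w)|\,d\lambda(w).
\]

\begin{lemma}
If $0<q\le\infty$, $a>1/q$ and $b>\max(0,1-1/q)$, then $\|T_{a,b}\,g\|_q\lesssim\|\widetilde g\|_q$.
\end{lemma}

\begin{proof}
The Forelli--Rudin estimate (see [Zh]) states that
\[
\sup_w\int_\Delta\frac{\rho(z)^s\rho(w)^t}{|1-zw|^{s+t}}\,d\lambda(z)<\infty\qquad(s>1,\ t>0). \tag{3.1}
\]
The kernel of $T_{a,b}$ changes by a bounded factor when $w$ moves a bounded hyperbolic distance. For $q\le1$, split the integral over an admissible cover, use subadditivity of $x^q$, and apply (3.1) with $(s,t)=(aq,bq)$. For $q>1$ we have $T_{a,b}\,g\lesssim T_{a,b}\,\widetilde g$. The case $q=\infty$ is then (3.1). The case $1<q<\infty$ follows from (3.1) and Schur's test with the function $\rho^{1/(qq')}$, where $q'$ is the conjugate exponent.
\end{proof}

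Let $W\in W^{1,1}(\Delta)$ be smooth near $S^1$. By Green's formula, its boundary function satisfies $P^-W(z)=\pi^{-1}\int_\Delta z(1-zw)^{-1}W_{\bar w}\,dA(w)$. Hence $\rho^m|R^mP^-W|\lesssim T_{m,1}(\rho W_{\bar z})$, and Lemma 3.1 gives
\[
\|\rho^mR^mP^-W\|_p\lesssim\|\widetilde{\rho W_{\bar z}}\|_p\qquad(0<p<\infty,\ m>1/p). \tag{3.2}
\]

\begin{lemma}
Let $F$ be a regular extension of a normalized $h$, with $\omega_F^*\in L^p(\lambda)$. Then $h$ is absolutely continuous and $\|\log h'\|_{B_p}\lesssim\|\omega_F^*\|_p$.
\end{lemma}

\begin{proof}
Suppose first that $\mu$ has compact support, so that $F$ continues conformally across $S^1$. Let $a=F^{-1}(0)$. By normality, $|a|$ is bounded away from $1$. The reflected map fixes $1,-1,i$. By Teichm\"uller's theorem, the hyperbolic distance from $a$ to $0$ in the sphere punctured at these points is at most the logarithm of the maximal dilatation. Therefore $|a|\lesssim\|\mu\|_\infty\lesssim\|\omega_F^*\|_p$.

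The functions $U=\log F_z$ and $V=\log\big(F/(z-a)\big)$ are single-valued and lie in $W^{1,1}(\Delta)$, with
\[
U_{\bar z}=\mu_z+\mu F_{zz}/F_z,\qquad V_{\bar z}=\mu F_z/F .
\]
By (2.3) we have $|F(z)|\gtrsim|z-a|$, and so
\[
\rho|U_{\bar z}|\lesssim\omega_F,\qquad \rho|V_{\bar z}|\lesssim|\mu|/|z-a| .
\]
The local averages of both right sides are $\lesssim\omega_F^*$. On $S^1$, up to constants,
\[
i(\phi-\theta)=V+\log(1-a/z),\qquad \log|h'|=U-i(\phi-\theta).
\]
The $B_p$ norm of a real function is twice that of its $P^-$ part, and $\|\log(1-a/z)\|_{B_p}\lesssim|a|$. So (3.2) proves the estimate.

In general, replace $\mu$ by $\eta(n\rho)\mu$, where $0\le\eta\le1$ is smooth, vanishes near $0$ and equals $1$ on $[1,\infty)$. The corresponding normalized maps $F_n$ are uniformly regular with $\omega_{F_n}\lesssim\omega_F$, and their boundary values $h_n$ tend uniformly to $h$. The functions $u_n=\log|h_n'|$ are bounded in $B_p$. Their means are bounded too, by (B), Jensen's inequality and $\int e^{u_n}=2\pi$. By (B), along a subsequence $u_n\to u$ and $e^{u_n}\to e^u$ in $L^1$. Thus $h$ is absolutely continuous with $|h'|=e^u$, and Fatou's lemma gives the estimate.
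\end{proof}

The next lemma passes from $\log\phi'$ to $\phi'$ without exponential loss. Let $\mathcal I$ be the family of dyadic subintervals of $I_0=[0,2\pi)$, each identified with its translates by $2\pi\mathbb Z$. Write $kI$ for the concentric $k$-fold dilate of $I$. With $d\nu=\phi'dx$, set
\[
\beta_n(I)=\frac1{\nu(7I)}\inf_{\deg Q<n}\int_{7I}|\phi'-Q|\,dx\le1,
\]
where $Q$ runs over real polynomials.

\begin{lemma}
Let $h$ be normalized and absolutely continuous, with a $K$-quasiconformal extension, and let $M=\|\log|h'|\|_{B_p}<\infty$. Put $q=\max(p,2)$. There is $n=n(p)$ such that
\[
\beta_1(I_0)\lesssim M,\qquad \sum_{I\in\mathcal I}\big(\beta_1(I)^q+\beta_n(I)^p\big)\lesssim M^p .
\]
\end{lemma}

\begin{proof}
The measure $\nu$ is doubling, with a constant depending only on $K$. Put $u=\log\phi'$ and fix $m>1/p$.

\emph{Step 1: approximation of $u$.} Let $\Phi$ be the periodic holomorphic function on the upper half-plane whose real part is the Poisson integral of $u$. Set
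\[
a_J=|J|^m\sup\{|\Phi^{(m)}(x+iy)|:\ x\in9J,\ |J|/2\le y\le|J|\}.
\]
Transferring to $\Delta$ by $e^{i\zeta}$, we get $\sum a_J^p\lesssim M^p$ from (2.1) and (2.2).

Let $U_I$ be the real part, on $\mathbb R$, of the Taylor polynomial of $\Phi$ of degree $m-1$ at the point of height $|I|$ above the center of $I$. Integrate the Taylor remainder first horizontally and then vertically down to $x$. This gives
\[
|u(x)-U_I(x)|\lesssim\sum_{J\ni x,\ |J|\le|I|}a_J\qquad\text{for a.e. }x\in7I .
\]
Consequently
\[
e_I:=\int_{7I}|u-U_I|\Big(\frac{dx}{|7I|}+\frac{d\nu}{\nu(7I)}\Big)
\lesssim\sum_{k\ge0}\ \sum_{J\subset7I,\ |J|=2^{-k}|I|}w_{IJ}\,a_J ,
\]
where $w_{IJ}=|J|/|7I|+\nu(J)/\nu(7I)$. For fixed $I$ and $k$ these weights sum to $2$, and doubling gives $w_{IJ}\lesssim2^{-\alpha k}$ with $\alpha=\alpha(K)>0$. By subadditivity or Jensen's inequality, the $p$-th power of the inner sum is $\lesssim2^{-\alpha k\min(p,1)}\sum_Ja_J^p$. For fixed $k$, each $J$ occurs at most seven times as $I$ varies. Summing in $I$ and $k$ yields
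\[
\sum_Ie_I^p\lesssim M^p. \tag{3.3}
\]

\emph{Step 2: approximation of $e^u$.} Suppose $e_I\le1$. Rescale, and add one constant to both $u$ and $U=U_I$, so that $7I=[0,1]$ and $\nu([0,1])=1$.

We claim that $A=\max_{[0,1]}|U|$ is bounded. By Markov's inequality there is an interval $J\subset[0,1]$ of length $c(m)$ on which $U\ge A/2$ or $U\le-A/2$. In the first case,
\[
|J|A/2\le e_I+\int_Ju\,dx\le e_I+\int_Je^u\,dx\le2 .
\]
In the second case,
\[
\nu(J)A/2\le e_I+\int_J(-u)e^u\,dx\le2,
\]
and $\nu(J)\gtrsim1$ by doubling. This proves the claim.

Since $|e^u-e^U|\le|u-U|(e^u+e^U)$, we obtain
\[
\int_0^1|e^u-e^U|\,dx\lesssim e_I. \tag{3.4}
\]
As $U$ is a bounded polynomial of bounded degree, $\inf_c\int_0^1|e^U-c|\,dx\asymp\osc U$. Hence
\[
\osc U\lesssim\beta_1(I)+e_I,\qquad \beta_1(I)\lesssim\osc U+e_I. \tag{3.5}
\]
Take an integer $N\ge q/p$ and put $n=mN$. Truncating the exponential series of $e^{U-U(0)}$ after $N$ terms gives
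\[
\beta_n(I)\lesssim e_I+\beta_1(I)^N. \tag{3.6}
\]

Now let $J\subset I$ be dyadic with $|J|=2^{-k}|I|$. The oscillation of $e^U$ on $7J$ is $\lesssim2^{-k}\osc U$, and $\nu(7J)\ge c2^{-k}-Ce_I$ by (3.4). If $2^ke_I$ is small, it follows that
\[
\beta_1(J)\le C2^{-k}\beta_1(I)+C2^k\min(e_I,1), \tag{3.7}
\]
with $C$ independent of $k$. Otherwise (3.7) is trivial. Likewise (3.6), (3.7) and the second inequality in (3.5) are trivial when $e_I>1$.

\emph{Step 3: summation.} Let $\Sigma_j$ be the sum of $\beta_1^q$ over generation $j$. Since $q>1$, we can fix $k$ so large that (3.7) implies
\[
\Sigma_{j+k}\le\tfrac12\Sigma_j+C\sum_{I\text{ of generation }j}e_I^p .
\]
In the first $k$ generations $\osc_{7I}U_I\lesssim M$. There (3.3) and (3.5) give $\beta_1(I)\lesssim M$, and so $\beta_1(I)^q\le\beta_1(I)^p\lesssim M^p$. Thus $\sum_j\Sigma_j\lesssim M^p$. The bound for $\beta_n$ follows from (3.3) and (3.6).
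\end{proof}

\section{The pull-back operator and the Grunsky operator}

Extend a Beltrami coefficient $\mu$ on $\Delta$ by zero, and let $f=f^\mu=z+O(1/z)$ be the principal solution of the Beltrami equation. Two coefficients are \emph{equivalent} if they give the same $f|_{\Delta^*}$. This happens exactly when they belong to extensions of the same $h$. The Grunsky operator of $f$ is the matrix $(\sqrt{nk}\,b_{nk})$, where
\[
\log\frac{f(z)-f(\zeta)}{z-\zeta}=-\sum_{n,k\ge1}b_{nk}z^{-n}\zeta^{-k}. \tag{4.1}
\]

Let $\mathcal C$ and $\mathcal B$ be the Cauchy and Beurling transforms. Put $k_z(w)=(1-zw)^{-2}$ and $\Theta g(z)=\pi^{-1}\int_\Delta gk_z\,dA$, so that $\Theta$ is a reflection followed by the Bergman projection. On $A^2$ define
\[
G_\mu\psi=\Theta(I-\mu\mathcal B)^{-1}(\mu\psi),\qquad H_\mu\psi=\Theta(\mu\psi).
\]
For a bounded operator $T$ on $A^2$, let $d_T(z)=(Tk_z)(z)$, a holomorphic function on $\Delta$. Clearly $\rho^2|d_T|\le\|T\|$, and the Schmidt expansion gives $\|\rho^2d_T\|_1\le\pi\|T\|_{\Sch_1}$. By interpolation,
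\[
\|\rho^2d_T\|_q\lesssim\|T\|_{\Sch_q},\qquad1\le q\le\infty. \tag{4.2}
\]

The identities in the next lemma are known (compare [TT], [LS]); we include the short proofs. Here $S_f$ is the Schwarzian derivative.

\begin{lemma}
Let $F$ be an extension of $h$ with coefficient $\mu$, and let $0<q<\infty$.
\begin{enumerate}
\item In the basis $\sqrt n\,z^{n-1}$, $G_\mu$ is the Grunsky operator of $f^\mu$. Moreover $d_{G_\mu}(z)=-\frac16z^{-4}S_f(1/z)$.
\item $(P_h^-\psi)'=G_\mu(P_h^+\psi)'$, and $\|P_h^-\|_{\Sch_q}\asymp\|G_\mu\|_{\Sch_q}$.
\item $\|G_\mu\|_{\Sch_q}\lesssim\|\widetilde\mu\|_q$ and $\|G_\mu-H_\mu\|_{\Sch_q}\lesssim\|\widetilde{|\mu|^2}\|_q$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $g\in L^2(\Delta,dA)$, the derivative of $z\mapsto\mathcal Cg(1/z)$ in $\Delta$ is $\Theta g$.

(1) Let $g=(I-\mu\mathcal B)^{-1}(n\mu z^{n-1})$. Then $z^n+\mathcal Cg$ solves the Beltrami equation, so it is an entire function of $f$. Since it equals $z^n+O(1/z)$ at infinity, that entire function is the $n$-th Faber polynomial. Hence $\mathcal Cg=n\sum_kb_{nk}z^{-k}$ in $\Delta^*$, which identifies the matrix. It follows that $d_{G_\mu}=\sum nk\,b_{nk}z^{n+k-2}$. Differentiating (4.1) in both variables and letting $\zeta\to z$ gives the Schwarzian formula.

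(2) It suffices to treat polynomials $\psi$. Let $g=(\psi\circ F)_{\bar z}$. Then $\psi\circ F=\psi_0+\mathcal Cg$ with $\psi_0$ holomorphic. The trace of $\mathcal Cg$ has only negative frequencies, so $\psi_0=P_h^+\psi$ and $(P_h^-\psi)'=\Theta g$. The Beltrami equation reads $g=\mu(\psi_0'+\mathcal Bg)$, which proves the identity. By [Sh, (4.2) and Proposition 4.3], $P_h^+$ is invertible with $\|(P_h^+)^{-1}\|\le1$, and $\|P_h^+\|^2$ is at most the maximal dilatation of $F$.

(3) Factor
\[
H_\mu=(\Theta|\mu|^{1/2})\cdot\frac{\mu}{|\mu|}\cdot M_{|\mu|^{1/2}},\qquad
G_\mu-H_\mu=(\Theta\mu)\cdot\mathcal B(I-\mu\mathcal B)^{-1}\cdot M_\mu .
\]
In each product the middle factor is bounded, and the two outer factors have the same singular values. Apply Proposition 2.1 and H\"older's inequality for Schatten classes.
\end{proof}

\begin{lemma}
If $h$ and $h_1$ are quasisymmetric, then
\[
\|P^-_{h\circ h_1^{-1}}\|_{\Sch_p}\lesssim\|P_h^-\|_{\Sch_p}+\|P_{h_1}^-\|_{\Sch_p}.
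\]
\end{lemma}

\begin{proof}
Let $J$ be harmonic conjugation on $H^{1/2}/\mathbb C$. The commutator $[J,P_h]$ has two nonzero blocks, each with the singular values of $2P_h^-$. Now use $P_{h\circ h_1^{-1}}=P_{h_1}^{-1}P_h$ and
\[
[J,P_{h_1}^{-1}P_h]=P_{h_1}^{-1}[J,P_h]-P_{h_1}^{-1}[J,P_{h_1}]P_{h_1}^{-1}P_h. \qedhere
\]
\end{proof}

\section{Schiffer variations on a lattice}

In this section all constants depend only on $p$. Fix an integer $m\ge2$ with $m>1/p$, and a number $r=2^lp\ge1$ with $l\ge0$ an integer. The exponent $q$ ranges over the finite set $\{p,2p,4p,\dots,r,\infty\}$.

Let $X_q$ be the space of holomorphic $\varphi$ with $\|\varphi\|_{X_q}=\|\rho^m\varphi\|_q<\infty$. By (2.2) it is complete and embeds in $X_\infty$. Define
\[
\Pi\mu(z)=\frac{m+1}\pi\int_\Delta\frac{\mu(w)\,dA(w)}{(1-zw)^{m+2}},\qquad
\mathcal DT=(m+1)\prod_{j=4}^{m+1}\Big(1+\frac Rj\Big)d_T .
\]
Since $(1+R/j)(1-zw)^{-j}=(1-zw)^{-j-1}$, we have $\mathcal DH_\mu=\Pi\mu$. Each factor $1+R/j$ is injective, so by Lemma 4.1(1), $\mathcal DG_\mu$ determines $\mu$ up to equivalence. By (2.2) and (4.2),
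\[
\|\mathcal DT\|_{X_r}\lesssim\|T\|_{\Sch_r},\qquad\|\mathcal DT\|_{X_\infty}\lesssim\|T\|. \tag{5.1}
\]
The matrix of $H_\mu$ is that of Proposition 2.2 with $c_n=\pi^{-1}\int\mu w^n\,dA$, and $\Pi\mu=(m+1)\prod_{j=1}^{m+1}(1+R/j)\,c$. Therefore
\[
\|\Pi\mu\|_{X_q}\lesssim\|H_\mu\|_{\Sch_q}\qquad(q<\infty). \tag{5.2}
\]

For $0<\delta<1/10$, take a maximal hyperbolically $\delta$-separated set $\{z_j\}$, with Voronoi cells $\Omega_j$. Let $D_j$ be the Euclidean disk with center $z_j$ and radius $\delta\rho(z_j)/10$. Its closure lies in the interior of $\Omega_j$, and $|D_j|\asymp|\Omega_j|$. For $t\in\ell^\infty$ put
\[
\mu_t=\sum_jt_j1_{D_j}.
\]

\begin{lemma}
If $\delta$ is small enough, there is a linear map $L:X_\infty\to\ell^\infty$ which is bounded from $X_q$ to $\ell^q$ for each $q$ and satisfies $\Pi\mu_{L\varphi}=\varphi$.
\end{lemma}

\begin{proof}
The reproducing formula for weighted Bergman spaces gives
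\[
\varphi(z)=\frac{m+1}\pi\int_\Delta\frac{\rho(w)^m\varphi(\bar w)}{(1-zw)^{m+2}}\,dA(w),\qquad\varphi\in X_\infty .
\]
Set $(L_0\varphi)_j=|\Omega_j||D_j|^{-1}\rho(z_j)^m\varphi(\bar z_j)$. By (2.1) and (2.2), $L_0:X_q\to\ell^q$ is bounded. By the mean value property, $A\varphi:=\Pi\mu_{L_0\varphi}$ is the Riemann sum of this integral with cells $\Omega_j$ and nodes $z_j$.

Let $g(w)=(\rho^m\varphi)^*(\bar w)$. By Cauchy's estimate, the values of the integrand at $w\in\Omega_j$ and at $z_j$ differ by at most $C\delta g(w)|1-zw|^{-m-2}$, with $C$ independent of $\delta$. Hence $\rho^m|A\varphi-\varphi|\le C\delta\,T_{m,2}\,g$. By Lemma 3.1 and (2.2), $A-I$ has norm $O(\delta)$ on each $X_q$. For small $\delta$ the Neumann series for $A^{-1}$ converges on all these spaces, and we take $L=L_0A^{-1}$.
\end{proof}

We fix such a $\delta$.

\begin{proposition}
There is $C$ such that the following holds for all sufficiently small $\varepsilon>0$. If $\|\mu\|_\infty\le\varepsilon$ and $G_\mu\in\Sch_p$, then $\mu$ is equivalent to some $\mu_t$ with
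\[
\|t\|_\infty\le C\varepsilon,\qquad\|t\|_p\le C\|G_\mu\|_{\Sch_p}.
\]
\end{proposition}

\begin{proof}
Let $\varphi_0=\mathcal DG_\mu$. By (5.1), $\varphi_0\in X_r$ and $\|\varphi_0\|_{X_\infty}\le C_0\varepsilon$. For small $\varphi\in X_\infty$ and $t=L\varphi$ write
\[
\mathcal DG_{\mu_t}=\varphi+\mathcal Q(\varphi),\qquad\mathcal Q(\varphi)=\mathcal D(G_{\mu_t}-H_{\mu_t}).
\]
The map $\mathcal Q$ is holomorphic near $0$ in $X_\infty$ and vanishes there to second order. By Lemma 4.1(3) and (2.1), for $q<\infty$,
\[
\|G_{\mu_t}-H_{\mu_t}\|_{\Sch_q}\lesssim\|t\|_{2q}^2\le\|t\|_\infty\|t\|_q. \tag{5.3}
\]
With (5.1) this gives $\|\mathcal Q(\varphi)\|_{X_r}\lesssim\|\varphi\|_{X_\infty}\|\varphi\|_{X_r}$. So for small $\varepsilon$ the map $\varphi\mapsto\varphi_0-\mathcal Q(\varphi)$ sends the set
\[
\{\varphi:\ \|\varphi\|_{X_\infty}\le2C_0\varepsilon,\ \ \|\varphi\|_{X_r}\le2\|\varphi_0\|_{X_r}\}
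\]
into itself and contracts the $X_\infty$ distance. This set is closed in $X_\infty$ by Fatou's lemma, so there is a fixed point $\varphi$.

For $t=L\varphi$ we have $\|t\|_\infty\le C\varepsilon$, $t\in\ell^r$ and $\mathcal DG_{\mu_t}=\mathcal DG_\mu$. Thus $\mu_t$ is equivalent to $\mu$, and $G_{\mu_t}=G_\mu$. By (5.2) and (5.3),
\[
\|t\|_q\lesssim\|\varphi\|_{X_q}=\|\Pi\mu_t\|_{X_q}\lesssim\|H_{\mu_t}\|_{\Sch_q}\lesssim\|G_\mu\|_{\Sch_q}+\|t\|_{2q}^2 .
\]
Applying this successively with $q=r/2,r/4,\dots,p$ shows that $t\in\ell^p$. For $q=p$ the last term is at most $C\varepsilon\|t\|_p$, and it can now be absorbed.
\end{proof}

\begin{corollary}
There is $\varepsilon=\varepsilon(p)>0$ with the following property. Suppose that $h$ has an extension with $\|\mu\|_\infty\le\varepsilon$, and that $s=\|P_h^-\|_{\Sch_p}<\infty$. Then $h$ has
\begin{enumerate}
\item a $3$-quasiconformal extension which is conformal outside a relatively closed set $E$ with $\|\widetilde{1_E}\|_p\lesssim s$;
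\item a $3$-quasiconformal regular extension $F$, with regularity bounds depending only on $p$, such that $\|\omega_F^*\|_p\lesssim s$.
\end{enumerate}
\end{corollary}

\begin{proof}
By Lemma 4.1(2) and Proposition 5.2, $h$ has an extension with coefficient $\mu_t$, where $\|t\|_\infty$ is small and $\|t\|_p\lesssim s$. Identify $D_j$ with $\{|\zeta|<1\}$ by a translation and dilation. There the extension is a conformal function of $w_j=\zeta+t_j\bar\zeta$.

Let $v_j$ be any $3$-quasiconformal map of $D_j$ with the same boundary values as $w_j$. Precompose the extension with the map equal to $w_j^{-1}\circ v_j$ on each $D_j$ and to the identity elsewhere. The result is again an extension of $h$. Its coefficient is that of $v_j$ on $D_j$, and zero elsewhere.

For (1), put $r_j=(2|t_j|)^{1/2}$ and take
\[
v_j=\zeta+t_j/\zeta\quad(|\zeta|\ge r_j),\qquad v_j=\zeta+t_j\bar\zeta/r_j^2\quad(|\zeta|<r_j).
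\]
Its coefficient has modulus $1/2$ on a disk of area $2|t_j||D_j|$ and vanishes elsewhere.

For (2), take $v_j=\zeta+t_jv(\zeta)$, where $v$ is a fixed smooth function on $\mathbb C$ equal to $1/\zeta$ for $|\zeta|\ge1/2$. Its coefficient has compact support in $D_j$ and is $O(|t_j|)$ together with each $\zeta$-derivative.

In both cases the bound follows from (2.1).
\end{proof}

\section{Proof of Theorems 1.1 and 1.2}

In the next two propositions $h$ is normalized and has a $K$-quasiconformal extension. All constants, including regularity bounds, depend only on $p$ and $K$. Put $K'=3K_0(K)$.

\begin{proposition}
If $s=\|P_h^-\|_{\Sch_p}<\infty$, then $h$ has extensions as in (1) and (2) of Corollary 5.3, with $K'$ in place of $3$.
\end{proposition}

\begin{proof}
Let $\mu_0$ be the coefficient of $\DE(h)$, and put $G=G_{\mu_0}$ and $f=f^{\mu_0}$. With $z^*=1/\bar z$, set
\[
\sigma(z)=\rho(z)^2|d_G(\bar z)|=\tfrac16(|z^*|^2-1)^2|S_f(z^*)| .
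\]
Take $\varepsilon$ from Corollary 5.3. We claim that there is $c>0$ such that $\sigma^*(z)\ge c$ whenever $|\mu_0(z)|>\varepsilon$.

Replacing $h$ by $\gamma_2\circ h\circ\gamma_1$, with $\gamma_i$ M\"obius, composes both $\sigma$ and $|\mu_0|$ with $\gamma_1$. If the claim failed, there would therefore be normalized $h_n$, with $K$-quasiconformal extensions, for which $|\mu_0(0)|>\varepsilon$ and $\sigma^*(0)\to0$. By Proposition 2.3, a subsequential limit would have $|\mu_0(0)|\ge\varepsilon$ and $S_f=0$ on an open set. Such a limit is M\"obius, so its $\mu_0$ vanishes. This contradiction proves the claim.

Let $Z$ be a maximal $1$-separated subset of $\{|\mu_0|>\varepsilon\}$, and put $q=\max(p,1)$. The claim, (2.1), (2.2) and (4.2) give
\[
\#Z\lesssim\|\sigma^*\|_q^q\lesssim\|G\|_{\Sch_q}^q\le\|G\|^{q-p}\|G\|_{\Sch_p}^p\lesssim s^p. \tag{6.1}
\]
Let $\chi=1-\prod_{z\in Z}(1-\eta_z)$, where the $\eta_z$ are M\"obius translates of a fixed radial cutoff with values in $[0,1]$ and $\eta_z=1$ on $D(z)$. Let $F_1$ be a self-map of $\Delta$ with coefficient $\chi\mu_0$, and let $h_1$ be its boundary map. Then $F_1$ is regular and $K_0$-quasiconformal. By (6.1), $E_1=\operatorname{supp}\chi$ satisfies $\|1_{E_1}^*\|_p\lesssim s$. Lemma 4.1 now gives $\|P_{h_1}^-\|_{\Sch_p}\lesssim s$.

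The map $h_2=h\circ h_1^{-1}$ has the extension $\DE(h)\circ F_1^{-1}$. The modulus of its coefficient, composed with $F_1$, is
\[
\frac{(1-\chi)|\mu_0|}{1-\chi|\mu_0|^2}\le\varepsilon .
\]
Also $\|P_{h_2}^-\|_{\Sch_p}\lesssim s$ by Lemma 4.2. Let $F_2$ be either extension of $h_2$ given by Corollary 5.3. Then $F=F_2\circ F_1$ is a $K'$-quasiconformal extension of $h$.

In case (1), $F$ is conformal outside $E_1\cup F_1^{-1}(E)$. In case (2), $F$ is regular, and $\omega_F\lesssim1_{E_1}+\omega_{F_2}\circ F_1$ by (2.3). Since $F_1$ is hyperbolically bi-Lipschitz, the required bounds follow from (2.1).
\end{proof}

\begin{proposition}
If $h$ is absolutely continuous and $M=\|\log|h'|\|_{B_p}<\infty$, then $h$ has an extension, with dilatation bounded in terms of $K$, such that $\|\mu^*\|_p\lesssim M$.
\end{proposition}

\begin{proof}
Take $n$ from Lemma 3.3. Let $\kappa_0(t)=\frac12+i\operatorname{sgn}t$, and choose $\kappa_1\in C_c^\infty(-1,1)$ with $\int t^l\kappa_1\,dt=i^l$ for $0\le l\le n$. On the upper half-plane $\mathbb H$ define
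\[
\Psi_j(x+iy)=\int_{-1}^1\phi(x+ty)\kappa_j(t)\,dt,\qquad j=0,1 .
\]
The map $\Psi_0$ is a Beurling--Ahlfors extension. It is a quasiconformal $C^1$ diffeomorphism of $\mathbb H$ with dilatation controlled by $K$ [BA]. Both formulas extend affine functions holomorphically, and the second does so for all polynomials of degree at most $n$.

Put $W_I=I\times(|I|/2,|I|]$ and $W_I'=3I\times(|I|/4,2|I|)$. Take a periodic family of smooth functions $\eta_I\ge0$ supported inside $W_I'$, with $y|\nabla\eta_I|\lesssim1$ and $\sum\eta_I\le1$, the sum being $1$ for $y\le2\pi$. Call $I$ \emph{good} if $\beta_1(I)<\tau_0$, where $\tau_0$ is a small constant, and \emph{bad} otherwise. By Lemma 3.3 there are $\lesssim M^p$ bad intervals in $\mathcal I$. Set
\[
\chi=\sum_{I\text{ good}}\eta_I,\qquad\Psi=\Psi_0+\chi(\Psi_1-\Psi_0).
\]

Given $z=x+iy$ and $c>0$, let
\[
\tau=\frac1{cy}\int_{x-y}^{x+y}|\phi'-c|,\qquad A(\zeta)=\phi(x)+c(\zeta-x).
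\]
Differentiating under the integral shows that, at the point $z$,
\[
|\Psi_j-A|+y|\nabla(\Psi_j-A)|\lesssim\tau cy. \tag{6.2}
\]
The same bound then holds for $\Psi$.

If $z\in W_I'$ with $I$ good, then $[x-y,x+y]\subset7I$, and $\tau\lesssim\tau_0$ for some $c\asymp\nu(7I)/|I|$. For small $\tau_0$, (6.2) gives $|\Psi_z|\ge c/2$ and $|\mu_\Psi(z)|\le1/2$, and it places $\Psi(z)$ within hyperbolic distance $1$ of $\Psi_0(z)$. Near every other point $\Psi=\Psi_0$. So $\Psi$ is a proper local diffeomorphism of $\mathbb H$, and hence a quasiconformal diffeomorphism. It commutes with translation by $2\pi$, so it descends under $e^{iz}$ to an extension of $h$.

The images of the $W_I$ and of $\{y>2\pi\}\cup\{i\infty\}$ form an admissible cover of $\Delta$. We estimate $\mu_\Psi$ on each of these sets.
\begin{itemize}
\item For $y>2\pi$, periodicity and (6.2) give $|\mu_\Psi|\lesssim\beta_1(I_0)\lesssim M$.
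\item At most $CM^p$ of the $W_I$ meet some $W_J'$ with $J$ bad. On these we use $|\mu_\Psi|\le1$.
\item On each remaining $W_I$ we have $\Psi=\Psi_1$. Subtracting from $\phi$ a primitive of the best polynomial in $\beta_n(I)$ gives $|\Psi_{\bar z}|\lesssim\beta_n(I)\nu(7I)/|I|$. Hence $|\mu_\Psi|\lesssim\beta_n(I)$.
\end{itemize}
Lemma 3.3 and (2.1) finish the proof.
\end{proof}

\begin{proof}[Proof of Theorem 1.2]
Let $s=\|P_h^-\|_{\Sch_p}$. By Lemma 4.1, every $K'$-quasiconformal extension satisfies
\[
s\lesssim\|\widetilde\mu\|_p\le\min\big(\|\mu^*\|_p,\|\widetilde{1_E}\|_p\big).
\]
Proposition 6.1 gives the reverse bounds for the infima. Together with Lemma 3.2, it also gives absolute continuity when $s<\infty$, and
\[
\|\log|h'|\|_{B_p}\lesssim\|\log h'\|_{B_p}\lesssim s .
\]
Finally, Proposition 6.2 and Lemma 4.1 give $s\lesssim\|\log|h'|\|_{B_p}$. The assertion for $p\ge1$ follows from $\|\widetilde\mu\|_p\le\|\mu\|_p\le\|\mu^*\|_p$.
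\end{proof}

\begin{proof}[Proof of Theorem 1.1]
Each condition implies that $h$ is quasisymmetric. For (a) this is [Sh, Lemma 3.3], which states that an absolutely continuous $h$ with $\log h'\in\operatorname{VMO}$ is quasisymmetric. All five conditions are invariant under M\"obius precomposition. So we may normalize $h$ and apply Theorem 1.2.
\end{proof}

\section{Proof of Theorems 1.3 and 1.4}

\begin{proof}[Proof of Theorem 1.3]
For $p\ge1$, membership in $\WP_p$ lies between conditions (b) and (c) of Theorem 1.1. Now let $p\le1$. Beltrami coefficients are bounded, so $\WP_p\subset\WP_1$. If $h\in\WP_1$, condition (e) with exponent $1$ gives an extension conformal outside a set $E$ with $\lambda(E)=\|\widetilde{1_E}\|_1<\infty$. The coefficient of any such extension lies in $L^p(\lambda)$ for every $p>0$.
\end{proof}

\begin{proof}[Proof of Theorem 1.4]
\emph{The ``only if'' part.} By Lemma 4.1 and Proposition 6.1, $f=f^\mu$ on $\Delta^*$, where $\mu$ is the coefficient of a regular map $F$ with $\omega_F^*\in L^p(\lambda)$. Let $F_n$ be the truncations from the proof of Lemma 3.2, and let $f_n$ be the corresponding principal solutions.

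On $\Delta$ we have $f_n=g_n\circ F_n$ with $g_n$ conformal. Koebe's estimate and (2.3) give $\rho|(f_n)_{zz}/(f_n)_z|\lesssim1$. Thus $W=\log(f_n)_z$ satisfies $\rho|W_{\bar z}|\lesssim\omega_F$. Since $P^-W(z)=\log f_n'(1/z)$, the conclusion follows from (3.2) and Fatou's lemma.

\emph{The ``if'' part.} Functions in $B_1$ are continuous, so $f'$ extends continuously and without zeros to $|z|\ge1$. For $1/2<|z|<1$ and $z^*=1/\bar z$, put $\ell_j(z)=\rho(z)^j|(\log f')^{(j)}(z^*)|$, and set $\ell_j=0$ elsewhere. Since $B_p\subset B_2$, each $\ell_j^*$ with $j\ge1$ is bounded, tends to $0$ at $S^1$ and lies in $L^2(\lambda)$. It lies in $L^p(\lambda)$ when $j>1/p$.

Fix $n>2/p^2$ and continue $f$ inside the circle by
\[
\hat f(z)=\sum_{j=0}^nf^{(j)}(z^*)\frac{(z-z^*)^j}{j!},\qquad\text{so that}\quad
\hat f_{\bar z}=-\frac{f^{(n+1)}(z^*)(z-z^*)^n}{n!\,\bar z^2}.
\]
At $S^1$ we have $\hat f_z\to f'$ and $\hat f_{\bar z}\to0$. So the continued map is $C^1$, with positive Jacobian near $S^1$. It is injective on $\overline{\Delta^*}$, and hence on a neighborhood of this set. After shrinking the neighborhood, it extends to a quasiconformal map of the sphere [LV, Theorem II.8.1].

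Near $S^1$, the coefficient $\mu$ of this map is bounded by a constant times a sum of products $\ell_{j_1}\cdots\ell_{j_k}$ with $j_1+\dots+j_k=n$. Each product has either some $j_i>1/p$ or more than $2/p$ factors. Therefore $\mu^*\in L^p(\lambda)$, and Lemma 4.1 applies.
\end{proof}

\section{An example and open problems}

The constants in Theorem 1.2 cannot be independent of $K$, already for $p=2$. For $0<s<1$, let $h_s$ fix $1$ and satisfy $|h_s'(z)|=c_s|1-sz^4|^{-1}$. By symmetry, $h_s$ and its inverse are normalized. With $\Lambda=-\log(1-s)\to\infty$, the Fourier series gives
\[
\|\log|h_s'|\|_{B_2}\asymp\Lambda^{1/2}.
\]
Since $c_s\asymp1/\Lambda$, the map $h_s$ sends each of the sets $\{|1-sz^4|\le e^{-2\Lambda/3}\}$ and $\{|1-sz^4|\ge e^{-\Lambda/3}\}$ to a set of length $\gtrsim1$. The values of $\log|(h_s^{-1})'|$ on these two images differ by at least $\Lambda/3$. Hence
\[
\|\log|(h_s^{-1})'|\|_{B_2}\gtrsim\Lambda .
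\]
On the other hand, $P_h^-$ and $P^-_{h^{-1}}$ always have the same singular values, because their matrices are transposes up to sign (see [TT], [FVW]). So $\|\log|h'|\|_{B_2}$ and $\|P_h^-\|_{\Sch_2}$ are not uniformly comparable.

Two questions are not answered here. How fast must the constants of Theorem 1.2 grow with $K$? Can $K'$ be taken arbitrarily close to $K$?

\begin{thebibliography}{FVW}
\bibitem[AB]{AB} V. Alberge and M. Brakalova, \emph{On smoothness of the elements of some integrable Teichm\"uller spaces}, arXiv:2003.11878.
\bibitem[AIM]{AIM} K. Astala, T. Iwaniec and G. Martin, \emph{Elliptic Partial Differential Equations and Quasiconformal Mappings in the Plane}, Princeton Univ. Press, 2009.
\bibitem[BA]{BA} A. Beurling and L. Ahlfors, \emph{The boundary correspondence under quasiconformal mappings}, Acta Math. 96 (1956), 125--142.
\bibitem[CR]{CR} R. Coifman and R. Rochberg, \emph{Representation theorems for holomorphic and harmonic functions in $L^p$}, Ast\'erisque 77 (1980), 11--66.
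\bibitem[Cu]{Cu} G. Cui, \emph{Integrably asymptotic affine homeomorphisms of the circle and Teichm\"uller spaces}, Sci. China Ser. A 43 (2000), 267--279.
\bibitem[DE]{DE} A. Douady and C. Earle, \emph{Conformally natural extension of homeomorphisms of the circle}, Acta Math. 157 (1986), 23--48.
\bibitem[Dy]{Dy} E. Dyn'kin, \emph{Estimates for asymptotically conformal mappings}, Ann. Acad. Sci. Fenn. Math. 22 (1997), 275--304.
\bibitem[FVW]{FVW} S. Fan, F. Viklund and Y. Wang, \emph{On the Loewner energy of a welding homeomorphism}, arXiv:2604.16737.
\bibitem[Ga]{Ga} F. Gardiner, \emph{Schiffer's interior variation and quasiconformal mapping}, Duke Math. J. 42 (1975), 371--380.
\bibitem[Gu]{Gu} H. Guo, \emph{Integrable Teichm\"uller spaces}, Sci. China Ser. A 43 (2000), 47--58.
\bibitem[HS]{HS} Y. Hu and Y. Shen, \emph{On quasisymmetric homeomorphisms}, Israel J. Math. 191 (2012), 209--226.
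\bibitem[Jo]{Jo} G. L. Jones, \emph{The Grunsky operator and the Schatten ideals}, Michigan Math. J. 46 (1999), 93--100.
\bibitem[LV]{LV} O. Lehto and K. Virtanen, \emph{Quasiconformal Mappings in the Plane}, Springer, 1973.
\bibitem[LS]{LS} T. Liu and Y. Shen, \emph{Real-analytic realization of universal Teichm\"uller space via complex-structures on $H^{1/2}$}, arXiv:2609.08539.
\bibitem[Lu]{Lu} D. Luecking, \emph{Trace ideal criteria for Toeplitz operators}, J. Funct. Anal. 73 (1987), 345--368.
\bibitem[MY]{MY} G. Martin and C. Yao, \emph{Integrable distortion I: Weil--Petersson circle homeomorphisms and the Schoen conjecture}, arXiv:2610.25580.
\bibitem[Ma]{Ma} K. Matsuzaki, \emph{Integrable Teichm\"uller spaces for analysis on Weil--Petersson curves}, arXiv:2508.20341.
\bibitem[Pe]{Pe} V. Peller, \emph{Hankel Operators and Their Applications}, Springer, 2003.
\bibitem[Se]{Se} S. Semmes, \emph{Trace ideal criteria for Hankel operators, and applications to Besov spaces}, Integral Equations Operator Theory 7 (1984), 241--281.
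\bibitem[Sh]{Sh} Y. Shen, \emph{Weil--Petersson Teichm\"uller space}, Amer. J. Math. 140 (2018), 1041--1074.
\bibitem[TT]{TT} L. Takhtajan and L.-P. Teo, \emph{Weil--Petersson metric on the universal Teichm\"uller space}, Mem. Amer. Math. Soc. 183 (2006), no. 861.
\bibitem[TS]{TS} S. Tang and Y. Shen, \emph{Integrable Teichm\"uller space}, J. Math. Anal. Appl. 465 (2018), 658--672.
\bibitem[Tr]{Tr} H. Triebel, \emph{Theory of Function Spaces}, Birkh\"auser, 1983.
\bibitem[WM]{WM} H. Wei and K. Matsuzaki, \emph{The $p$-Weil--Petersson Teichm\"uller space and the quasiconformal extension of curves}, arXiv:2111.13896.
\bibitem[Zh]{Zh} K. Zhu, \emph{Operator Theory in Function Spaces}, 2nd ed., Amer. Math. Soc., 2007.
\end{thebibliography}

\end{document}
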